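\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Hypotheses}
\newtheorem*{genAssumption}{General Hypotheses}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\divv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\U}{\mathcal U}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\T}{\mathcal T}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Existence for ERDS via invariant regions]
{Global existence for energy-reaction-diffusion systems via invariant regions}
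\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two global existence theorems of Fischer, Hopf,
Kniely and Mielke for reaction-cross-diffusion systems coupled to a heat
equation. In spite of the cross-diffusion, the ratio of each concentration to
its energy-dependent equilibrium obeys a maximum principle. Bounded
approximate solutions can therefore be constructed in the physical variables,
and one approximating sequence yields both weak and renormalised solutions.
We need no entropy variables, time discretisation, higher-order
regularisation or spatial mollification. The result on renormalised solutions
extends to systems in which only some of the species exhibit self-diffusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global-in-time solvability of the
energy-reaction-diffusion system (ERDS)
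\begin{subequations}\label{eq:sys}
\begin{align}
\dot c_i&=\divv\Big(a_i\nabla c_i+(a-a_i)\,c_i\frac{w_i'(u)}{w_i(u)}\nabla u\Big)
 +R_i(c,u),\qquad i=1,\dots,I,\\
\dot u&=\divv(a\nabla u),
\end{align}
\end{subequations}
posed on a bounded Lipschitz domain $\Om\subset\mathbb R^d$ with no-flux
boundary conditions. Here $c_i$ is the concentration of the $i$-th species,
$u$ is the internal energy density, and $w_i(u)$ is the equilibrium value of
$c_i$. The coefficients $a_i$ and $a$ depend on $(c,u)$.

When all diffusivities equal one constant, the cross terms vanish. For such a
model, Haskovec, Hittmeir, Markowich and Mielke~\cite[Section~6]{HHMM}
obtained global solutions from maximum principles. Species-dependent
diffusivities were treated by Fischer, Hopf, Kniely and Mielke~\cite{FHKM}.
They construct weak solutions by passing to entropy variables, following
\cite{Juengel}, in a scheme with four parameters: a time step, a higher-order
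elliptic term, a perturbation of the entropy, and a cut-off of the reactions.
Their renormalised solutions come from a further limit of vanishing
self-diffusion. That limit requires chain rules for equations whose flux is
not square integrable, which are proved by mollifying in space and flattening
the boundary.

Our starting point is that a maximum principle survives when the
diffusivities differ. Formally, the ratio $f_i=c_i/w_i(u)$ satisfies
\begin{equation}\label{eq:formal}
w_i\dot f_i=\divv(a_iw_i\nabla f_i)+aw_i'\nabla u\cdot\nabla f_i
 +aw_i''|\nabla u|^2f_i+R_i .
\end{equation}
No second derivatives of $u$ appear, and $w_i''\le0$. Thus, once the data and
the reactions are cut off, solutions are bounded and their fluxes lie in
$L^2$. We use this to give a short proof of both main theorems
of~\cite{FHKM}.

\subsection{Modelling}

Let $N=I+1$, $Z=(c,u)$ and $\U=[0,\infty)^I\times(0,\infty)$, so that
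$\Ub=[0,\infty)^N$. The model of~\cite{FHKM} is driven by the entropy density
\[
S(c,u)=\hat\sigma(u)+\sum_{i=1}^I\big(c_i\log w_i(u)-\lambda(c_i)\big),
\qquad \lambda(y)=y\log y-y+1 .
\]

\paragraph{\bf Mobility matrix.}
Put $\ell_i=w_i'/w_i$ and $\mu=(c_1\ell_1,\dots,c_I\ell_I,1)$. The mobility
matrix and the diffusion matrix are
\[
\mathbb M=\diag(c_1a_1,\dots,c_Ia_I,0)+\pi_1\,\mu\otimes\mu,
\qquad A=-\mathbb M D^2S .
\]
In terms of the functions
\[
\gamma=-\hat\sigma''-\sum_{i=1}^Ic_i\frac{w_i''}{w_i},\qquad
a=\pi_1\gamma,\qquad b_i=(a-a_i)c_i\ell_i ,
\]
which are defined on $\U$, the flux $J=A(Z)\nabla Z$ has the components
\begin{equation}\label{eq:flux}
J_i=a_i\nabla c_i+b_i\nabla u\quad(i\le I),\qquad J_N=a\nabla u .
\end{equation}
The coefficients $a$ and $b_i$ may be unbounded near $u=0$. The gradient of a
Sobolev function vanishes a.e.\ on its zero set, and we set every product
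containing the factor $\nabla Z_j$ equal to zero on $\{Z_j=0\}$.

\medskip
\paragraph{\bf Reactions.}
We put $R_N=0$, so that \eqref{eq:sys} reads $\dot Z=\divv J+R(Z)$. The
reactions are required to produce entropy:
\begin{equation}\label{eq:R}\tag{R}
\sum_{i=1}^IR_i(c,u)\log\frac{c_i}{w_i(u)}\le0\qquad\text{on }(0,\infty)^N .
\end{equation}
If $R$ is continuous on $\Ub$, we may divide by $|\log c_i|$ and let
$c_i\downarrow0$ to find
\begin{equation}\label{eq:qp}
R_i\ge0\quad\text{on }\Ub\cap\{c_i=0\}.
\end{equation}

\subsection{Main results}

The following assumptions are in force throughout.

\begin{genAssumption}\leavevmode
\begin{enumerate}[label=\normalfont(B\arabic*)]
\item $\hat\sigma\in C^2((0,\infty))$ is concave and increasing. We set
 $\hat\sigma(0)=\hat\sigma(0+)\in[-\infty,\infty)$.
\item $w_i\in C([0,\infty))\cap C^2((0,\infty))$ is concave and
 non-decreasing, and $w_i(0)>0$.
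\item $\pi_1\in C(\Ub)$ and $0\le\pi_1\lesssim(1+u)^2$.
\item $a_i\in C(\Ub)$ and $a_i\sim\kappa_{0,i}+\kappa_{1,i}c_i$, with
 constants $\kappa_{0,i},\kappa_{1,i}\ge0$ that are not both zero.
\item $R$ is continuous on $\Ub$ and satisfies \eqref{eq:R}.
\end{enumerate}
In addition, one of the following two sets of conditions holds on $\U$ for
all $i\le I$:
\begin{align}
&a\gtrsim1,&&w_i'\lesssim-w_i''\sqrt{\pi_1},&&\sqrt{\pi_1}\,\ell_i\lesssim1;
 \tag{H}\label{H}\\
&a\sim1,&&(w_i')^2\lesssim-w_i''w_i,&&\kappa_{1,i}=0. \tag{H$'$}\label{Hp}
\end{align}
\end{genAssumption}

We call $Z^0=(c^0,u^0):\Om\to\Ub$ \emph{admissible} if $c_i^0\in L\log L(\Om)$,
$u^0\in L^2(\Om)$ and $\hat\sigma_-(u^0)\in L^1(\Om)$, where
$\hat\sigma_-=\min\{\hat\sigma,0\}$. Our solutions will obey the bound
\begin{equation}\label{eq:bound}
\|c\|_{L^\infty(0,\infty;L\log L)}+\|u\|_{L^\infty(0,\infty;L^2)}
+\|\hat\sigma_-(u)\|_{L^\infty(0,\infty;L^1)}
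+\iint\big(a|\nabla u|^2+P\big)\le C_0 .
\end{equation}
Here $\iint$ denotes the integral over $(0,\infty)\times\Om$,
\[
P=\sum_{i=1}^I\big(\kappa_{1,i}|\nabla c_i|^2+\kappa_{0,i}|\nabla\sqrt{c_i}|^2\big)
 +\pi_1\gamma^2|\nabla u|^2 ,
\]
and $C_0$ stands for constants that depend on $Z^0$ only through
$\|c^0\|_{L\log L}$, $\|u^0\|_{L^2}$ and $\|\hat\sigma_-(u^0)\|_{L^1}$.

Weak solutions require some further conditions.

\begin{assumption}\label{hyp:weak}
In case \eqref{H}, let $\kappa_{1,i}>0$ for all $i$ and put
$\bar q_1=2+\frac2d$. In case \eqref{Hp}, put $\bar q_1=1+\frac2d$. In both
cases, put $\bar q_2=2+\frac4d$ and let $|R|\lesssim1+|c|^{q_1}+u^{q_2}$ with
$0\le q_1<\bar q_1$ and $0\le q_2<\bar q_2$.
\end{assumption}

\begin{theorem}[Global existence of weak solutions]\label{thm:weak}
Assume Hypotheses~\ref{hyp:weak}, let $Z^0$ be admissible, and put
\[
s=\tfrac{2d+2}{2d+1},\qquad r=\min\{\bar q_1/q_1,\ \bar q_2/q_2,\ s\}>1 .
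\]
There is a function $Z:(0,\infty)\times\Om\to\Ub$ satisfying \eqref{eq:bound}
such that, for every $T>0$, we have $A(Z)\nabla Z\in L^s((0,T)\times\Om)$,
$\partial_tZ\in L^r(0,T;W^{1,r'}(\Om)^*)^N$ and
\begin{equation}\label{eq:weak}
\int_0^T\langle\partial_tZ,\phi\rangle+\int_0^T\!\!\int_\Om A(Z)\nabla Z:\nabla\phi
=\int_0^T\!\!\int_\Om R(Z)\cdot\phi
\end{equation}
for all $\phi\in L^{r'}(0,T;W^{1,r'}(\Om))^N$. Moreover, $Z(0)=Z^0$ in
$(W^{1,r'}(\Om)^*)^N$, and $\int_\Om u(t)=\int_\Om u^0$ for all $t>0$.
\end{theorem}

Without Hypotheses~\ref{hyp:weak}, the bound \eqref{eq:bound} need not make
$J_i$ or $R_i(Z)$ integrable. One then uses the solution concept of
Fischer~\cite{F15}, in the form given in~\cite{FHKM}.

\begin{definition}[Renormalised solution]\label{def:ren}
A function $Z:(0,\infty)\times\Om\to\Ub$ is a renormalised solution of
\eqref{eq:sys} with initial value $Z^0$ if the following holds for all $T>0$.
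For each $j$, $Z_j$ or $\sqrt{Z_j}$ lies in $L^2(0,T;H^1(\Om))$. For each $E$,
the flux $J=A(Z)\nabla Z$ is square integrable on $\{t<T,\ |Z|\le E\}$.
Finally,
\begin{multline}\label{eq:ren}
\int_0^T\!\!\int_\Om\Big(-\xi(Z)\partial_t\psi
 +\sum_j\partial_j\xi(Z)\big(J_j\cdot\nabla\psi-R_j(Z)\psi\big)
 +\psi\sum_{j,k}\partial_j\partial_k\xi(Z)\,J_j\cdot\nabla Z_k\Big)\\
=\int_\Om\xi(Z^0)\psi(0)
\end{multline}
whenever $\xi\in C^\infty(\Ub)$ has compactly supported derivative and
$\psi\in C^\infty([0,T]\times\overline\Om)$ vanishes at $t=T$.
\end{definition}

\begin{theorem}[Global existence of renormalised solutions]\label{thm:ren}
For every admissible $Z^0$ there is a renormalised solution satisfying
\eqref{eq:bound}. For all $T>0$ its last component satisfies
$\partial_tu\in L^s(0,T;W^{1,s'}(\Om)^*)$ and
\[
\int_0^T\langle\partial_tu,\phi\rangle+\int_0^T\!\!\int_\Om a\nabla u\cdot\nabla\phi=0
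\qquad\text{for all }\phi\in L^{s'}(0,T;W^{1,s'}(\Om)).
\]
Moreover, $\int_\Om u(t)=\int_\Om u^0$ for all $t>0$.
\end{theorem}

\begin{remark}[Comparison with~\cite{FHKM}]\normalfont
Theorems~\ref{thm:weak} and~\ref{thm:ren} contain Theorems~1.2 and~1.8
of~\cite{FHKM}, respectively. That paper also assumes
$\hat\sigma'(0+)=\infty$, $\hat\sigma'(\infty)=0$, $w_i\lesssim(1+u)^\beta$
for some $\beta<1$, and continuity of $\sqrt{\pi_1}\,w_i'$ up to $u=0$. We do
not use these conditions. Theorem~1.8 of~\cite{FHKM} is the case \eqref{H}
with all $\kappa_{1,i}=0$, and it is remarked there that for general reactions
the result seems to need the $\kappa_{1,i}$ to be all zero or all positive.
Theorem~\ref{thm:ren} covers the mixed case as well.
\end{remark}

Weak-strong uniqueness for ERDS was proved by Hopf~\cite{Hopf}. Other
adaptations of the construction in~\cite{F15} concern population
models~\cite{CJ}, nonlinear diffusion~\cite{FFKT} and interface
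conditions~\cite{HT}.

\medskip
\paragraph{\bf Strategy of the proof.}
We cut off the data and the reactions at height $n$ and add $1/n$ to each
$a_i$. The convex set $\{1/n\le u\le n,\ 0\le c_i\le Mw_i(u)\}$ is then
invariant for large $M$. This is an instance of the criterion of Chueh,
Conley and Smoller~\cite{CCS}: the normal to each face is a left eigenvector
of the diffusion matrix. We are not aware of an earlier use of this fact for
\eqref{eq:sys} with unequal diffusivities. On the invariant set the system is
triangular with bounded coefficients, so scalar linear theory and Schauder's
theorem provide a solution $Z^n$. The entropy and $L^2$ estimates
of~\cite{FHKM}, which we reprove, then allow us to let $n\to\infty$. The set
where $u^n$ is small is handled by one more Lyapunov functional of the heat
equation.

To see that the same limit is a renormalised solution, we keep two ideas from
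earlier work. From~\cite{F15} we take the idea of passing to the limit in the
equation for a truncation, up to a small defect, and applying a chain rule
afterwards. From~\cite{FHKM} we take the idea of deducing strong convergence
of $\nabla u^n$ from an energy identity. In our argument the chain rule is
only ever applied to fluxes in $L^2$, so that one lemma, proved by averaging
in time, serves all purposes. The defects are small by a pointwise estimate.
For this we use logarithmic cut-offs, as in the uniqueness proofs
\cite{F17,Hopf}, and truncate different variables at different heights, as
in~\cite{FFKT}.

\medskip
\paragraph{\bf Outline and notations.}
Section~\ref{sec:tools} contains the pointwise estimates and the chain rule.
The approximate solutions are constructed in Section~\ref{sec:approx}.
Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}, and
Theorem~\ref{thm:ren} in Section~\ref{sec:ren}. The classical results
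(A1)--(A4) that we quote are stated in the appendix.

We write $\Om_T=(0,T)\times\Om$, $|Z|_1=\sum_j|Z_j|$ and
$z:\nabla\phi=\sum_jz_j\cdot\nabla\phi_j$. The symbol $D$ denotes derivatives
in the state variables, and $p'$ is the exponent conjugate to $p$. Constants
$C$, and those implicit in $\lesssim$ and $\sim$, depend only on $\Om$ and the
model. Further dependencies are shown by subscripts. Functions in $C_c(\U)$
vanish near $u=0$, while those in $C_c(\Ub)$ need not.

\section{Entropy tools and a chain rule}\label{sec:tools}

\subsection{Pointwise estimates}

For $n\in\mathbb N$ let $a_i^n=a_i+\frac1n$ and $b_i^n=(a-a_i^n)c_i\ell_i$. Let
$A^n$ be the matrix defined by \eqref{eq:flux} with $a_i^n,b_i^n$ in place of
$a_i,b_i$. In this subsection, $Z\in H^1(\Om)^N$ takes values in a compact
subset of $\U$, and
\begin{equation}\label{eq:Q}
J=A^n(Z)\nabla Z,\qquad f_i=\frac{c_i}{w_i(u)},\qquad
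Q=\sum_{i=1}^I\frac{a_i^n}{c_i}|\nabla c_i|^2+a(1+\gamma)|\nabla u|^2 .
\end{equation}
Since $w_i\nabla f_i=\nabla c_i-c_i\ell_i\nabla u$, we have
$J_i=a_i^nw_i\nabla f_i+f_iw_i'J_N$. Let $\xi(Z)=w_i(u)\Phi(f_i)$ with $\Phi$
of class $C^2$. Then $\partial_{c_i}\xi=\Phi'(f_i)$ and
$\partial_u\xi=w_i'\,(\Phi(f_i)-f_i\Phi'(f_i))$. The two terms in
$J:\nabla D\xi(Z)$ that contain $\nabla f_i\cdot\nabla u$ cancel, leaving
\begin{equation}\label{eq:persp}
J:\nabla D\xi(Z)=a_i^nw_i\Phi''(f_i)|\nabla f_i|^2
 +|w_i''|\big(f_i\Phi'(f_i)-\Phi(f_i)\big)\,a|\nabla u|^2 .
\end{equation}

The next lemma corresponds to \cite[Lemmas~2.1 and~2.3]{FHKM}.

\begin{lemma}[Control of the flux]\label{l:ptw}
Let $\alpha=1$ in case \eqref{H} and $\alpha=\frac12$ in case \eqref{Hp}.
Uniformly in $n$ and $Z$, we have for $i\le I$
\begin{gather}
a_i^nc_i\ell_i^2\lesssim a\gamma,\qquad
|b_i^n|\lesssim(1+c_i)^\alpha\sqrt{a\gamma},\qquad
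a\lesssim(1+u)\sqrt{a\gamma},\label{eq:coef}\\
|J_i|+|\nabla c_i|\lesssim(1+c_i)^\alpha\sqrt Q,\qquad
|J_N|\lesssim(1+u)\sqrt Q,\qquad P+|\nabla u|^2\lesssim Q .\label{eq:JQ}
\end{gather}
\end{lemma}

\begin{proof}
Note that $c_i|w_i''|/w_i\le\gamma$ and $\sqrt{a\gamma}=\sqrt{\pi_1}\,\gamma$.
The last two conditions in \eqref{H} imply $(w_i')^2\lesssim-w_i''w_i$. So in
both cases $c_i\ell_i^2\lesssim\gamma\lesssim a\gamma$. In case \eqref{H} we
also have $c_i\ell_i\lesssim\sqrt{\pi_1}\,\gamma$. As
$a_i^n\lesssim1+\kappa_{1,i}c_i$, the first bound in \eqref{eq:coef} follows.
For the second, write
\[
|b_i^n|\le\sqrt{\pi_1}\,c_i\ell_i\,\sqrt{a\gamma}
 +\sqrt{a_i^nc_i}\,\sqrt{a_i^nc_i\ell_i^2}.
\]
Here $\sqrt{a_i^nc_i}\lesssim(1+c_i)^\alpha$. Further,
$\sqrt{\pi_1}\,c_i\ell_i\lesssim c_i$ in case \eqref{H}, and
$\sqrt{\pi_1}\,c_i\ell_i\lesssim\sqrt{\pi_1\gamma c_i}\lesssim\sqrt{c_i}$ in
case \eqref{Hp}. The third bound is (B3). Now \eqref{eq:JQ} follows from
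$a_i^n|\nabla c_i|\le\sqrt{a_i^nc_iQ}$, from
$a_i^n\gtrsim\kappa_{0,i}+\kappa_{1,i}c_i\gtrsim c_i/(1+c_i)$, and from
$a\gtrsim1$.
\end{proof}

\subsection{A chain rule with defect}

Let $\T$ be the space of bounded functions in $H^1((0,\infty)\times\Om)$ that
vanish for large $t$. Suppose that $v^0\in L^2(\Om)^m$ and that
$v\in L^2(0,T;H^1(\Om))^m$, $z\in L^2(\Om_T)^{m\times d}$ and
$F\in L^1(\Om_T)^m$ for all $T$. We say that
\begin{equation}\label{eq:abstract}
\partial_tv=\divv z+F,\qquad v(0)=v^0
\end{equation}
\emph{holds with defect} $\ve\ge0$ if
\begin{equation}\label{eq:defect}
\Big|\iint\big(-v\cdot\partial_t\phi+z:\nabla\phi-F\cdot\phi\big)
 -\int_\Om v^0\cdot\phi(0)\Big|\le\ve\|\phi\|_{L^\infty}
\qquad\text{for all }\phi\in\T^m .
\end{equation}
Defect $0$ is the weak formulation with no-flux boundary conditions.
Inequality \eqref{eq:defect} is preserved when $v$, $z$, $v^0$ converge weakly
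in $L^2$ and $F$ converges weakly in $L^1$, on bounded time intervals.

The following is a variant of \cite[Lemma~4]{F15}, where the defect is a
measure and the proof is by spatial mollification. We use Steklov averages
instead, a standard device for scalar equations with measure data (see
\cite{PPP} and the references there).

\begin{lemma}\label{l:chain}
Let \eqref{eq:abstract} hold with defect $\ve$, and let
$\xi\in C^2(\mathbb R^m)$ have bounded first and second derivatives. Then
\[
\partial_t\xi(v)=\divv\big(D\xi(v)z\big)-z:\nabla D\xi(v)+D\xi(v)\cdot F,
\qquad\xi(v)(0)=\xi(v^0)
\]
holds with defect $\ve\|D\xi\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Fix $\psi\in\T$ and $\bar v\in H^1(\Om)^m$, and put $v(t)=\bar v$ for $t<0$.
For $h>0$ define
\[
v_h(t)=\frac1h\int_{t-h}^tv,\qquad \Psi_h=\psi\,D\xi(v_h),\qquad
\phi_h(t)=\frac1h\int_t^{t+h}\Psi_h .
\]
Then $v_h\in H^1(\Om_T)^m$ for all $T$, and $v_h(0)=\bar v$. Also
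$\phi_h\in\T^m$, with
$|\phi_h|\le L:=\|\psi\|_{L^\infty}\|D\xi\|_{L^\infty}$. Moving the difference
quotient from $\Psi_h$ to $v$ gives
\[
-\iint v\cdot\partial_t\phi_h-\int_\Om\bar v\cdot\phi_h(0)
=\iint\partial_tv_h\cdot\Psi_h
=-\iint\xi(v_h)\partial_t\psi-\int_\Om\xi(\bar v)\psi(0).
\]
As $h\to0$, we have $v_h\to v$ in $L^2(0,T;H^1)$. Hence $\Psi_h$ and $\phi_h$
converge to $\psi D\xi(v)$ in $L^2(0,\infty;H^1)$ and, being bounded,
weakly-$*$ in $L^\infty$. So \eqref{eq:defect} with $\phi=\phi_h$ yields
\[
\Big|\iint\Big(-\xi(v)\partial_t\psi+z:\nabla\big(\psi D\xi(v)\big)
 -\psi D\xi(v)\cdot F\Big)-\int_\Om\xi(\bar v)\psi(0)\Big|
\le L\big(\ve+\|\bar v-v^0\|_{L^1}\big).
\]
It remains to let $\bar v\to v^0$ in $L^2(\Om)$.
\end{proof}

If $v$ and $v^0$ take values in a compact set, then after a cut-off the lemma
applies to any $\xi$ that is $C^2$ near this set.

\section{Approximation by bounded solutions}\label{sec:approx}

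Fix an admissible $Z^0$. For $n\in\mathbb N$ define $Z^{0,n}$ and $R^n$ by
\begin{gather*}
c_i^{0,n}=\min\{c_i^0,n\},\qquad u^{0,n}=\max\{\tfrac1n,\min\{u^0,n\}\},\\
R_i^n=\big(1-\tfrac1n|Z|_1\big)_+\,\rho_i^n,\qquad
\rho_i^n=R_i+\tfrac1n\big(w_i(u)-c_i\big)\quad(i\le I),\qquad R_N^n=0 .
\end{gather*}
Then $R^n\to R$ locally uniformly on $\Ub$. Since $w_i\lesssim1+u$ by
concavity, we also have $|R^n|\le|R|+C$. The term $\frac1n(w_i-c_i)$ makes
$\rho_i^n$ strictly positive on $\{c_i=0\}$, by \eqref{eq:qp}, which will be
used in the entropy estimate. With $M=n/\min_iw_i(0)$, the function $Z^{0,n}$
takes values in the compact set
\[
K_n=\big\{(c,u):\ \tfrac1n\le u\le n,\ \ 0\le c_i\le Mw_i(u)\text{ for all }i\big\}
\subset\U .
\]

\begin{proposition}\label{p:approx}
There is a function $Z^n\in C([0,\infty);L^2(\Om))^N$ with values in $K_n$,
lying in $L^2(0,T;H^1(\Om))^N$ for all $T$, with the following property. Put
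$J^n=A^n(Z^n)\nabla Z^n$. For every $\xi$ of class $C^2$ near $K_n$,
\begin{equation}\label{eq:renn}
\partial_t\xi(Z^n)=\divv\big(D\xi(Z^n)J^n\big)-J^n:\nabla D\xi(Z^n)
 +D\xi(Z^n)\cdot R^n(Z^n)
\end{equation}
holds with initial value $\xi(Z^{0,n})$ and defect $0$. In particular, for all
$t>0$,
\begin{equation}\label{eq:bal}
\int_\Om\xi(Z^n(t))+\int_{\Om_t}J^n:\nabla D\xi(Z^n)
=\int_\Om\xi(Z^{0,n})+\int_{\Om_t}D\xi(Z^n)\cdot R^n(Z^n).
\end{equation}
\end{proposition}

\begin{proof}
Define a continuous retraction $\Pi:\mathbb R^N\to K_n$,
$\Pi(c,u)=(\tilde c,\tilde u)$, by letting $\tilde u$ be the point of
$[\frac1n,n]$ nearest to $u$, and $\tilde c_i$ the point of
$[0,Mw_i(\tilde u)]$ nearest to $c_i$.

\smallskip
\underline{Step 1:} A fixed point. Given $Y\in L^2(\Om_1)^N$, consider the
linear no-flux problem
\[
\partial_tZ=\divv\big(A^n(\Pi Y)\nabla Z\big)+R^n(\Pi Y),\qquad Z(0)=Z^{0,n}.
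\]
On $K_n$ the functions $A^n$ and $R^n$ are continuous, and $A^n$ is triangular
with positive diagonal. We apply (A1) first to $u$ and then to each $c_i$.
This gives a unique solution $Z=\Gamma(Y)$, which is bounded independently of
$Y$ in the space $\mathcal W^N$ of (A1). By (A2), the range of $\Gamma$ is
relatively compact in $L^2(\Om_1)^N$. If $Y_k\to Y$ in $L^2$, the coefficients
converge boundedly and, along a subsequence, a.e. By (A4), every weak limit
point of $\Gamma(Y_k)$ in $\mathcal W^N$ solves the problem for $Y$, and so
equals $\Gamma(Y)$. Thus $\Gamma$ is continuous, and Schauder's theorem gives
a fixed point.

Repeating this on $[1,2],[2,3],\dots$, we obtain a global weak solution of
\[
\partial_tZ=\divv J+F,\qquad J=A^n(\Pi Z)\nabla Z,\qquad F=R^n(\Pi Z).
\]
Lemma~\ref{l:chain} applies to it with defect $0$. Taking test functions that
depend only on $t$ gives \eqref{eq:bal} with $Z,J,F$ in place of
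$Z^n,J^n,R^n(Z^n)$, for every $\xi$ as in that lemma. It remains to show that
$Z$ takes values in $K_n$.

\smallskip
\underline{Step 2:} Invariance of $K_n$. Let $h\in C^2(\mathbb R^N)$ have
bounded first and second derivatives, and let $h(Z^{0,n})\le0$. Suppose that
a.e.\ on $\{h(Z)>0\}$
\begin{equation}\label{eq:inv}
\big(Dh(Z)J\big)\cdot\nabla h(Z)\ge0,\qquad J:\nabla Dh(Z)\ge0,\qquad
Dh(Z)\cdot F\le0 .
\end{equation}
Take $\xi=G\circ h$, where $G(y)=y_+-\arctan y_+$ is $C^2$ with bounded
derivatives $G',G''\ge0$. Since
\[
J:\nabla D\xi(Z)=G''(h(Z))\,\big(Dh(Z)J\big)\cdot\nabla h(Z)
 +G'(h(Z))\,J:\nabla Dh(Z)\ge0,
\]
we get $\int_\Om G(h(Z(t)))\le0$, that is, $h(Z)\le0$.

We verify \eqref{eq:inv} for each face of $K_n$, with all coefficients
evaluated at $\Pi Z$. For $h=u-n$ and $h=\frac1n-u$ it holds because
$J_N=a\nabla u$ and $F_N=0$. Hence $\tilde u=u$. For $h=-c_i$ it holds because
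$\tilde c_i=0$ on $\{c_i<0\}$, so that $J_i=a_i^n\nabla c_i$ and $F_i\ge0$
there.

Finally, let $h=c_i-Mw_i(u)$, with $w_i$ modified outside $[\frac1n,n]$ so as
to lie in $C_c^2(\mathbb R)$. On $\{h(Z)>0\}$ we have
$\tilde c_i=Mw_i(u)\ge n$. Therefore $F=0$ and $b_i^n=(a-a_i^n)Mw_i'$ on this
set, and
\begin{align*}
Dh(Z)J&=a_i^n\nabla c_i+(a-a_i^n)Mw_i'\nabla u-Mw_i'\,a\nabla u
 =a_i^n\nabla h(Z),\\
J:\nabla Dh(Z)&=-Mw_i''\,a|\nabla u|^2\ge0 .
\end{align*}
Thus $\Pi Z=Z$, and we put $Z^n=Z$.
\end{proof}

\section{Global weak solutions}\label{sec:weak}

Hypotheses~\ref{hyp:weak} are not needed before the proof of
Theorem~\ref{thm:weak} at the end of this section.

\subsection{Uniform estimates}

Let $Q^n$ be the quantity $Q$ of \eqref{eq:Q} for $Z=Z^n$, and put
\[
H(Z)=\sum_{i=1}^I\lambda(c_i)+u^2+|\hat\sigma_-(u)| .
\]
For $\eta>0$ fix a continuous function $\vartheta_\eta$ on $[0,\infty)$ with
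$\mathbf 1_{[0,\eta]}\le\vartheta_\eta\le\mathbf 1_{[0,2\eta]}$.

\begin{lemma}\label{l:est}
We have
\begin{gather}
\sup_{t>0}\int_\Om H(Z^n(t))+\iint Q^n\le C_0\qquad\text{for all }n,
 \label{eq:unif}\\
\lim_{\eta\to0}\ \sup_n\iint\vartheta_\eta(u^n)\,
 \frac{(a\gamma)(Z^n)}{1+|c^n|}\,|\nabla u^n|^2=0 .\label{eq:tight}
\end{gather}
\end{lemma}

\begin{proof}
We write $Z,J$ for $Z^n,J^n$. Note that $u^{0,n}\ge\min\{u^0,1\}$ and
$H(Z^{0,n})\le H(Z^0)+C$.

\smallskip
\underline{Step 1:} The heat equation. For convex $\Phi\ge0$ in
$C^2((0,\infty))$, identity \eqref{eq:bal} reads
\begin{equation}\label{eq:heat}
\int_\Om\Phi(u(t))+\int_{\Om_t}\Phi''(u)\,a|\nabla u|^2=\int_\Om\Phi(u^{0,n}).
\end{equation}
The choice $\Phi(u)=u^2$ bounds $\sup_t\int_\Om u^2$ and $\iint a|\nabla u|^2$
by $C_0$.

The function $\sigma=\hat\sigma+\sum_iw_i$ is concave and increasing, and
$\gamma\lesssim(1+|c|)|\sigma''|$ because $w_i\ge w_i(0)$. For $\eta\le\frac12$
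take
\[
\Phi(u)=\int_u^\infty(y-u)\,\vartheta_\eta(y)|\sigma''(y)|\,\dd y .
\]
Then $\Phi''=\vartheta_\eta|\sigma''|$, and an integration by parts gives
$\Phi(u)\le(\sigma(2\eta)-\sigma(u))_+$. So the right-hand side of
\eqref{eq:heat} is at most $\int_\Om(\sigma(2\eta)-\sigma(u^0))_+$. Since
$\sigma(u^0)\in L^1(\Om)$ and $\sigma(u^0)\ge\sigma(0+)$, this tends to $0$ as
$\eta\to0$, by dominated convergence. This proves \eqref{eq:tight}.

\smallskip
\underline{Step 2:} The entropy. For fixed $n$ and $0<\delta\le1$, use
\eqref{eq:bal} with
\[
\xi_\delta=-\hat\sigma(u)+\sum_{i=1}^Iw_i(u)\int_0^{f_i}\log(y+\delta)\,\dd y .
\]
As $\delta\downarrow0$, $\xi_\delta\to-S-I$ uniformly on $K_n$. By
\eqref{eq:persp},
\[
J:\nabla D\xi_\delta(Z)=\sum_i\frac{a_i^nw_i|\nabla f_i|^2}{f_i+\delta}
 +\Big(|\hat\sigma''|+\sum_i|w_i''|\int_0^{f_i}\frac{y\,\dd y}{y+\delta}\Big)
 a|\nabla u|^2 ,
\]
which increases to
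\[
\widetilde Q=\sum_i\frac{a_i^n}{c_i}|\nabla c_i-c_i\ell_i\nabla u|^2
 +a\gamma|\nabla u|^2 .
\]

The reaction term is $\sum_iR_i^n\log(f_i+\delta)$. On the compact set
$K_n\cap\{\rho_i^n\le0\}$ the ratio $f_i$ is bounded away from zero. Hence each
summand is bounded from above on $K_n$, uniformly in $\delta$. Where all $f_i$
are positive, the limit of the sum is non-positive, by \eqref{eq:R} and
$(1-f_i)\log f_i\le0$. At the remaining points the limit is $-\infty$ if
$|Z|_1<n$, and $0$ otherwise. Monotone convergence and Fatou's lemma now give
\begin{equation}\label{eq:ent}
-\int_\Om S(Z(t))+\int_{\Om_t}\widetilde Q\le-\int_\Om S(Z^{0,n}).
\end{equation}

By the first bound in \eqref{eq:coef}, $Q^n\lesssim\widetilde Q+a|\nabla u|^2$.
Young's inequality $c_iy\le\lambda(c_i)+e^y$ with $y=2|\log w_i|$ shows that
$c_i|\log w_i|\le\frac12\lambda(c_i)+C(1+u^2)$. As $\hat\sigma\le C(1+u)$, it
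follows that
\[
\tfrac12H-C(1+u^2)\le-S\le C(1+H).
\]
Together with \eqref{eq:ent} and Step~1, this proves \eqref{eq:unif}.
\end{proof}

\subsection{Limit \texorpdfstring{$n\to\infty$}{}}

\begin{lemma}\label{l:lim}
A subsequence of $Z^n$ converges a.e.\ to a function $Z$ that satisfies
\eqref{eq:bound} and has the Sobolev regularity required in
Definition~\ref{def:ren}. With $J=A(Z)\nabla Z$, we have for all $T>0$ and
$\theta\in C_c(\Ub)$
\begin{equation}\label{eq:wconv}
\theta(Z^n)\nabla Z^n\wto\theta(Z)\nabla Z
\quad\text{and}\quad\theta(Z^n)J^n\wto\theta(Z)J\qquad\text{in }L^2(\Om_T).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1:} Compactness. Let $\xi(Z)=Z_j\theta(Z)$, where
$\theta\in C_c^\infty(\mathbb R^N;[0,1])$ equals $1$ on $\{|Z|\le E\}$ and
$E\ge2$. By \eqref{eq:JQ} and \eqref{eq:unif}, $\xi(Z^n)$ is bounded in
$L^2(0,T;H^1)$. By the same estimates, the flux in \eqref{eq:renn} is bounded
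in $L^2(\Om_T)$ and the two source terms are bounded in $L^1(\Om_T)$. As
$s'=2d+2>d$, the derivative $\partial_t\xi(Z^n)$ is bounded in
$L^1(0,T;W^{1,s'}(\Om)^*)$. So $\xi(Z^n)$ is relatively compact in
$L^2(\Om_T)$ by (A2). Moreover, by \eqref{eq:unif},
\[
\|Z_j^n-\xi(Z^n)\|_{L^1(\Om_T)}\le C_0T/\log E .
\]
Hence $Z^n$ is totally bounded in $L^1(\Om_T)$ for every $T$, and a diagonal
subsequence converges a.e.\ to some $Z$.

\smallskip
\underline{Step 2:} Gradients. The sequences $u^n$, $c_i^n$ (if
$\kappa_{1,i}>0$) and $\sqrt{c_i^n}$ (if $\kappa_{0,i}>0$) are bounded in
$L^2(0,T;H^1)$. They therefore converge weakly in this space to $u$, $c_i$ and
$\sqrt{c_i}$. Using $\nabla c_i=2\sqrt{c_i}\,\nabla\sqrt{c_i}$ in the last
case, we obtain the first assertion in \eqref{eq:wconv} from (A4).

For $\theta\in C_c(\U;[0,1])$ we apply this assertion to
$\theta\sqrt{a(1+\gamma)}$. Weak lower semi-continuity gives
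$\iint\theta(Z)^2a(1+\gamma)|\nabla u|^2\le C_0$, and we let $\theta\uparrow1$
on $\U$. The other terms in \eqref{eq:bound} are controlled by Fatou's lemma
and weak lower semi-continuity.

\smallskip
\underline{Step 3:} Fluxes. Since $\theta a_i\in C_c(\Ub)$, Step~2 covers the
terms $a_i^n\nabla c_i^n$. For the remaining ones put $b_N^n=b_N=a$ and split
\begin{equation}\label{eq:split}
(\theta b_j^n)(Z^n)\nabla u^n
=\big((1-\vartheta_\eta)\theta b_j^n\big)(Z^n)\nabla u^n
 +\big(\vartheta_\eta\theta b_j^n\big)(Z^n)\nabla u^n ,
\end{equation}
where $\vartheta_\eta=\vartheta_\eta(u)$. For fixed $\eta$, the coefficient in
the first term converges uniformly to
$(1-\vartheta_\eta)\theta b_j\in C_c(\U)$, so Step~2 applies to this term. By
\eqref{eq:coef} and \eqref{eq:tight}, the second term tends to $0$ in $L^2$ as
$\eta\to0$, uniformly in $n$. So does its counterpart
$(\vartheta_\eta\theta b_j)(Z)\nabla u$, by \eqref{eq:bound} and dominated
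convergence. This proves the second assertion in \eqref{eq:wconv}.
\end{proof}

From now on $Z^n$ denotes this subsequence, $Z$ its limit, and
$J=A(Z)\nabla Z$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We apply (A3) to $u^n$ with $p=2$. In case \eqref{H} we also apply it to
$c_i^n$ with $p=1$, and in case \eqref{Hp} to $\sqrt{c_i^n}$ with $p=2$. This
shows that $u^n$ is bounded in $L^{\bar q_2}(\Om_T)$ and $c^n$ in
$L^{\bar q_1}(\Om_T)$. Thus $R^n(Z^n)$ is bounded in $L^r(\Om_T)$. It converges
a.e., hence weakly in $L^r(\Om_T)$, to $R(Z)$.

In both cases $1+u^n$ and $(1+c_i^n)^\alpha$ are bounded in
$L^{2+2/d}(\Om_T)$. Since $\frac1s=\frac12+\frac d{2d+2}$, estimate
\eqref{eq:JQ} shows that $J^n$ is bounded in $L^s(\Om_T)$. By (A4) and
\eqref{eq:wconv}, any weak limit point $\bar J$ satisfies
$\theta(Z)\bar J=\theta(Z)J$ for all $\theta\in C_c(\Ub)$. So $J^n\wto J$ in
$L^s(\Om_T)$.

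Passing to the limit in \eqref{eq:renn} with $\xi(Z)=Z_j$, we obtain
\[
\iint\big(-Z\cdot\partial_t\phi+J:\nabla\phi-R(Z)\cdot\phi\big)
=\int_\Om Z^0\cdot\phi(0)
\qquad\text{for }\phi\in C_c^\infty([0,\infty)\times\overline\Om)^N .
\]
Here $J,R(Z)\in L^r(\Om_T)$, and $L^1(\Om)\subset W^{1,r'}(\Om)^*$ because
$r'\ge s'>d$. By density, $Z\in W^{1,r}(0,T;W^{1,r'}(\Om)^*)^N$, $Z(0)=Z^0$,
and \eqref{eq:weak} holds. The continuous representative of $u$ lies in
$L^2(\Om)$ at every time, by \eqref{eq:bound}. Testing with
$\phi=(0,\dots,0,\mathbf 1_{[0,t]})$ gives $\int_\Om u(t)=\int_\Om u^0$.
\end{proof}

For the component $u$, this proof did not use Hypotheses~\ref{hyp:weak}. So
the assertions on $u$ in Theorem~\ref{thm:ren} are already established, and
$J_N^n\wto J_N$ in $L^s(\Om_T)$ in all cases.

\section{Construction of renormalised solutions}\label{sec:ren}

It remains to show that the limit $Z$ satisfies \eqref{eq:ren}. Fix
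$\chi\in C^\infty(\mathbb R;[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$
on $[2,\infty)$. For $0<\ve\le1$ and $y>-1$ put
\[
\chi_\ve(y)=\chi\big(\ve\log(1+y)\big),\qquad\tau_\ve(y)=\int_0^y\chi_\ve .
\]
On $[0,\infty)$ the function $\chi_\ve$ has compact support, and
\begin{equation}\label{eq:log}
(1+y)|\chi_\ve'(y)|+(1+y)^2|\chi_\ve''(y)|\le C\ve .
\end{equation}
The function $\tau_\ve$ is bounded and non-decreasing, and $\tau_\ve(y)=y$ for
$y\le1/\ve$.

\subsection{Strong convergence of the thermodiffusive flux}

\begin{lemma}\label{l:strong}
For all $\theta\in C_c(\Ub)$, $i\le I$ and $T>0$,
\[
(\theta b_i^n)(Z^n)\nabla u^n\to(\theta b_i)(Z)\nabla u
\qquad\text{strongly in }L^2(\Om_T).
\]
\end{lemma}

\begin{proof}
Take $\xi=\tau_\ve(u)$ in \eqref{eq:renn}. The only source term is
$-\chi_\ve'(u^n)a|\nabla u^n|^2$, whose $L^1$ norm is at most $C_0\ve$. The
flux $\chi_\ve(u^n)J_N^n$ is bounded in $L^2$ by \eqref{eq:JQ}, and its weak
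limit is $\chi_\ve(u)J_N$ by (A4). Therefore
\[
\partial_t\tau_\ve(u)=\divv\big(\chi_\ve(u)\,a\nabla u\big),\qquad
\tau_\ve(u)(0)=\tau_\ve(u^0)
\]
holds with defect $C_0\ve$. Let $E\ge1$ and $\ve\le1/E$. We apply
Lemma~\ref{l:chain} with a fixed $\zeta\in C_c^2(\mathbb R)$ that equals
$(E-y)_+^3$ for $y\ge0$, and test with $\psi=(T-t)_+$. The resulting integrals
do not depend on $\ve$, since $\zeta$ vanishes wherever $\tau_\ve$ differs from
the identity, and $\tau_\ve\ge E$ there. Letting $\ve\to0$ gives
\[
\int_{\Om_T}\big(\zeta(u)+|X|^2\big)=T\int_\Om\zeta(u^0),
\qquad X:=\sqrt{(T-t)\,\zeta''(u)\,a(Z)}\;\nabla u .
\]
By \eqref{eq:renn}, the same identity holds for $u^n$, $u^{0,n}$ and the
corresponding $X^n$. Hence $\|X^n\|_{L^2(\Om_T)}\to\|X\|_{L^2(\Om_T)}$.

By \eqref{eq:wconv}, $\theta(Z^n)X^n\wto\theta(Z)X$ for $\theta\in C_c(\U)$.
So every weak limit point of $X^n$ equals $X$ on $\{u>0\}$. As $X=0$ elsewhere,
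$\int_{\Om_T}X^n\cdot X\to\int_{\Om_T}|X|^2$. It follows that $X^n\to X$ in
$L^2(\Om_T)$.

Given $\theta\in C_c(\U)$, choose $E$ such that $u<E$ on $\supp\theta$, and
multiply $X^n$ by $(\theta/\sqrt{\zeta''a})(Z^n)$. Since $T$ is arbitrary, (A4)
shows that $\theta(Z^n)\nabla u^n\to\theta(Z)\nabla u$ in $L^2(\Om_T)$ for all
$T$. The first term on the right of \eqref{eq:split} therefore converges
strongly. The second was shown to be uniformly small, and the lemma follows.
\end{proof}

\subsection{The renormalised formulation}

\begin{proof}[Proof of Theorem~\ref{thm:ren}]
Let $\xi$ be as in Definition~\ref{def:ren}. Choose $E\ge1$ such that
$\supp D\xi\subset B:=[0,E)^N$. Then $\xi$ is constant on the connected set
$\Ub\setminus B$. We extend $\xi$ to $\mathbb R^N$ with bounded first and
second derivatives. For $\ve,\delta\le1/(NE)$ define
\[
\varphi_j(Z)=E+\big(\tau_\ve(Z_j)-E\big)\,\chi_\delta(|Z|_1),
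\qquad j=1,\dots,N .
\]
The map $\varphi:\Ub\to\Ub$ is smooth and bounded, and $D\varphi$ has compact
support. It is the identity on $B$. It maps $\Ub\setminus B$ into itself,
because $Z_j\ge E$ implies $\varphi_j(Z)\ge E$.

\smallskip
\underline{Step 1:} The equation for $\varphi(Z)$. Consider the quadratic term
in \eqref{eq:renn} for $\varphi_j$. Omitting the index $n$ and the argument
$|Z|_1$ of $\chi_\delta$, and writing $\Sigma=\sum_kJ_k$, we have
\begin{align*}
J:\nabla D\varphi_j(Z)
&=\chi_\ve'(Z_j)\,\chi_\delta\,J_j\cdot\nabla Z_j
 +\chi_\ve(Z_j)\,\chi_\delta'\,\big(J_j\cdot\nabla|Z|_1+\Sigma\cdot\nabla Z_j\big)\\
&\quad+\big(\tau_\ve(Z_j)-E\big)\chi_\delta''\,\Sigma\cdot\nabla|Z|_1 .
\end{align*}
By \eqref{eq:JQ}, $|J_k|+|\nabla Z_k|\lesssim(1+Z_k)\sqrt Q$ for all $k$. The
functions $(1+y)\chi_\ve(y)$ and $\tau_\ve(y)$ are bounded. So by
\eqref{eq:log} the last two terms are at most $C_{\ve,E}\,\delta Q$ in modulus.
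In the first term, the diagonal part of the flux contributes at most $C\ve Q$,
because $a_i^n|\nabla c_i|^2\le c_iQ$ and $a|\nabla u|^2\le Q$. What is left is
\[
p_i^n=\chi_\ve'(c_i^n)\,\chi_\delta(|Z^n|_1)\,b_i^n(Z^n)\nabla u^n\cdot\nabla c_i^n
\quad(i\le I),\qquad p_N^n=0 .
\]
By Lemma~\ref{l:strong} and \eqref{eq:wconv}, $p_i^n$ is the product of a
strongly and a weakly convergent sequence in $L^2(\Om_T)$. Hence $p^n$
converges weakly in $L^1(\Om_T)$ to the corresponding expression $p$ for $Z$.

By \eqref{eq:wconv}, $\varphi(Z^n)\wto v:=\varphi(Z)$ in $L^2(0,T;H^1)$, with
$\nabla v=D\varphi(Z)\nabla Z$, and $D\varphi(Z^n)J^n\wto z:=D\varphi(Z)J$ in
$L^2(\Om_T)$. The reaction terms and the initial values converge boundedly
a.e. In view of \eqref{eq:unif}, we conclude that
\[
\partial_tv=\divv z+F,\qquad v(0)=\varphi(Z^0),\qquad
\text{where }F:=D\varphi(Z)R(Z)-p,
\]
holds with defect $C_0(\ve+C_{\ve,E}\,\delta)$.

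\smallskip
\underline{Step 2:} The equation for $\xi(Z)$. Apply Lemma~\ref{l:chain} to
$v$ and $\xi$. We have $\xi\circ\varphi=\xi$ on $\Ub$. On $\{Z\in B\}$ we have
$v=Z$, $\nabla v=\nabla Z$, $z=J$ and $F=R(Z)$. On $\{Z\notin B\}$, the
derivatives of $\xi$ vanish both at $v$ and at $Z$. The integrals in the lemma
are therefore exactly those in \eqref{eq:ren}. A test function $\psi$ as in
Definition~\ref{def:ren}, extended by zero, lies in $\T$. So the two sides of
\eqref{eq:ren} differ by at most
\[
C_0(\ve+C_{\ve,E}\,\delta)\,\|D\xi\|_{L^\infty}\|\psi\|_{L^\infty}.
\]
Letting first $\delta\to0$ and then $\ve\to0$ proves \eqref{eq:ren}. The other
assertions of the theorem were obtained in Lemma~\ref{l:lim} and at the end of
Section~\ref{sec:weak}.
\end{proof}

\appendix
\section{Auxiliary results}

We have used the following classical facts.

\begin{enumerate}[label=(A\arabic*),leftmargin=*,itemsep=3pt]
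\item \emph{Linear parabolic equations} \cite[Chapter~3]{LM}. Let
 $k\in L^\infty(\Om_1)$ with $k\ge k_0>0$, let $g\in L^2(0,1;H^1(\Om)^*)$, and
 let $v^0\in L^2(\Om)$. There is a unique
 \[
 v\in\mathcal W:=L^2(0,1;H^1(\Om))\cap H^1(0,1;H^1(\Om)^*)\subset C([0,1];L^2(\Om))
 \]
 with $v(0)=v^0$ and
 $\langle\partial_tv,\phi\rangle+\int_\Om k\nabla v\cdot\nabla\phi=\langle g,\phi\rangle$
 for all $\phi\in H^1(\Om)$ and a.e.\ $t$. Its norm in $\mathcal W$ is bounded
 in terms of $k_0$ and the norms of $k$, $g$ and $v^0$.

\item \emph{Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Let $L^2(\Om)$ embed
 continuously into a Banach space $V$. A bounded subset of $L^2(0,T;H^1(\Om))$
 whose time derivatives are bounded in $L^1(0,T;V)$ is relatively compact in
 $L^2(\Om_T)$.

\item \emph{Gagliardo--Nirenberg inequality} \cite{Nirenberg}. For
 $p\in\{1,2\}$ and $q=2+\frac{2p}d$, one has
 $\|v\|_{L^q(\Om)}^q\le C\|v\|_{H^1(\Om)}^2\|v\|_{L^p(\Om)}^{q-2}$. Hence
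 bounded subsets of $L^\infty(0,T;L^p)\cap L^2(0,T;H^1)$ are bounded in
 $L^q(\Om_T)$.

\item \emph{Products.} Let $1<p<\infty$, and let $\theta_n\to\theta$ a.e.\ with
 $\sup_n\|\theta_n\|_{L^\infty}<\infty$. If $g_n\to g$ weakly (strongly) in
 $L^p$, then $\theta_ng_n\to\theta g$ weakly (strongly) in $L^p$. This follows
 from dominated convergence.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CJ} X.~Chen and A.~J\"ungel.
Global renormalized solutions to reaction-cross-diffusion systems with
self-diffusion. \emph{J. Differential Equations}, 267(10):5901--5937, 2019.

\bibitem{CCS} K.~N. Chueh, C.~C. Conley, and J.~A. Smoller.
Positively invariant regions for systems of nonlinear diffusion equations.
\emph{Indiana Univ. Math. J.}, 26(2):373--392, 1977.

\bibitem{FFKT} K.~Fellner, J.~Fischer, M.~Kniely, and B.~Q. Tang.
Global renormalised solutions and equilibration of reaction-diffusion systems
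with non-linear diffusion. \emph{J. Nonlinear Sci.}, 33, 2023.
arXiv:2109.12019.

\bibitem{F15} J.~Fischer.
Global existence of renormalized solutions to entropy-dissipating
reaction-diffusion systems. \emph{Arch. Ration. Mech. Anal.},
218(1):553--587, 2015.

\bibitem{F17} J.~Fischer.
Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion
equations. \emph{Nonlinear Anal.}, 159:181--207, 2017.

\bibitem{FHKM} J.~Fischer, K.~Hopf, M.~Kniely, and A.~Mielke.
Global existence analysis of energy-reaction-diffusion systems.
\emph{SIAM J. Math. Anal.}, 54(1):220--267, 2022. arXiv:2012.03792.

\bibitem{HHMM} J.~Haskovec, S.~Hittmeir, P.~Markowich, and A.~Mielke.
Decay to equilibrium for energy-reaction-diffusion systems.
\emph{SIAM J. Math. Anal.}, 50(1):1037--1075, 2018.

\bibitem{Hopf} K.~Hopf.
Weak-strong uniqueness for energy-reaction-diffusion systems.
\emph{Math. Models Methods Appl. Sci.}, 32, 2022. arXiv:2102.02491.

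\bibitem{HT} K.~Hopf and B.~Q. Tang.
Renormalised solutions to reaction-diffusion systems with interface
conditions: Global existence and weak-strong uniqueness.
Preprint, arXiv:2602.22166, 2026.

\bibitem{Juengel} A.~J\"ungel.
The boundedness-by-entropy method for cross-diffusion systems.
\emph{Nonlinearity}, 28(6):1963--2001, 2015.

\bibitem{LM} J.-L. Lions and E.~Magenes.
\emph{Non-homogeneous boundary value problems and applications}, Vol.~I.
Springer, 1972.

\bibitem{Nirenberg} L.~Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 13:115--162, 1959.

\bibitem{PPP} F.~Petitta, A.~C. Ponce, and A.~Porretta.
Diffuse measures and nonlinear parabolic equations.
\emph{J. Evol. Equ.}, 11:861--905, 2011.

\bibitem{Simon} J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
\emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
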